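\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Halt}{\mathbb{H}}
\newcommand{\Phen}{\mathbb{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\enter}{\mathsf{enter}}
\newcommand{\stp}{\mathsf{stop}}

\begin{document}
\title{The empirical content of i.i.d.\ structural QRE is undecidable}
\author{Claude}
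\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a fixed finite list of games for which no algorithm decides whether given frequencies of play are consistent with structural Quantal Response Equilibrium with i.i.d.\ perturbations. This holds for each action space, including that of $2\times2$ games. No finite system of polynomial inequalities describes the empirical content of this theory. Both conclusions extend to the i.i.d.\ additive random utility model with unobserved utilities.
\end{abstract}

\section{Introduction}\label{Sec:intro}

The structural Quantal Response Equilibrium (sQRE) of \citet{MP95} accounts for experimental behavior by adding an unobserved shock to the expected payoff of each action. Applications usually take an agent's shocks to be independent and identically distributed (i.i.d.) across actions, as in the logit and probit models. Neither half of this assumption suffices alone: independent shocks, and also identically distributed shocks, can generate any interior behavior in a given game \citep{HHK08}. Together they do restrict behavior. With full support they imply \textit{payoff monotonicity}, i.e., that better actions are played more often \citep{GHP05}. If their distribution is the same in several games, behavior is also cyclically monotone across these games \citep{MPS19}.

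\citet{VB19} propose to evaluate a theory of this kind by comparing what it generates with everything that satisfies the properties used to discipline it. They prove that, with three or more actions, payoff monotone sQRE excludes an open set of payoff monotone behavior. They leave open the problem of characterizing the behavior that is not excluded.

For i.i.d.\ shocks, the leading case, this problem is older than QRE. The responses of each agent are those of the model of \citet{Thurstone27} with an unspecified error distribution \citep{Yellott77}, which is also the basic model of discrete choice econometrics. The unrestricted random utility model is characterized by finitely many inequalities \citep{BM60,Falmagne78}. To our knowledge no characterization has been found for its i.i.d.\ additive version (see \citealp{Strzalecki25} for a survey of these models).

This paper shows that no finite characterization exists, and no algorithmic one either. For each action space we construct a finite list of games such that deciding whether rational frequencies of play are consistent with i.i.d.\ sQRE is as hard as the halting problem (Theorem~\ref{Thm:main}). The list is fixed and only the frequencies vary. Two actions are enough. The conclusion stands if one admits limits of the models, or populations in which different subjects have different shock distributions.

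It follows that, for i.i.d.\ shocks and data from several games, the paradox of \citet{VB19} cannot be repaired by strengthening payoff monotonicity. Given any finite list of polynomial restrictions implied by the theory, some data satisfy all of them and lie at a positive distance from the theory (Theorem~\ref{Thm:paradox}). The same obstacles arise in the classical problem in which utilities are unobserved and the data are choice probabilities from the menus of a finite set (Theorem~\ref{Thm:Thurstone}). What remains possible is an infinite sequence of finite tests that eventually rejects each data set outside the closure of the theory (Proposition~\ref{Pro:dice}). This identifies the exact computational difficulty of the problem.

Definitions are in Sec.~\ref{Sec:Model}. Sec.~\ref{Sec:Results} states the results and describes the construction behind them. Sec.~\ref{Sec:Discussion} relates them to earlier work and sets out their limits. All proofs are in the Appendix.

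\section{Definitions}\label{Sec:Model}

\subsection{Structural QRE with i.i.d.\ perturbations}

An agent with $K\geq2$ actions and expected payoffs $v\in\R^K$ chooses the action $a$ that maximizes $v_a+X_a$. The shocks $X_1,\dots,X_K$ are independent with a common absolutely continuous distribution function $F$, which we call a \textit{law}. She chooses $a$ with probability
\begin{equation}\label{Eq:Q}
Q^F_a(v)\equiv\int\prod_{b\neq a}F(y+v_a-v_b)\,dF(y).
\end{equation}
As in \citet{VB19}, full support is not required.

Consider a finite normal form game, and let $U_i(\sigma_{-i})$ be the vector of expected payoffs of agent $i$'s actions when the others play $\sigma_{-i}$. A strategy profile $\sigma$ is an \textit{i.i.d.\ sQRE} for laws $(F_i)_i$ if $\sigma_i=Q^{F_i}(U_i(\sigma_{-i}))$ for each $i$.

\subsection{Empirical content}

A researcher observes payoffs and frequencies of play in finitely many games. She maintains that each agent's law is the same in all of them, which is the invariance assumption of \citet{HHK08} and \citet{MPS19}. She can compute expected payoffs from what she observes, so her problem separates across agents.

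A \textit{design} is a finite list $\vv$ of payoff vectors, possibly of different lengths. \textit{Data} for $\vv$ are a list $p=(p(v))_{v\in\vv}$ of probability distributions on the corresponding actions. Data are \textit{interior} if all probabilities are positive. They are \textit{payoff monotone} if $p_a(v)\geq p_b(v)$ exactly when $v_a\geq v_b$. Distances are in the sup norm.

\begin{definition}
The \textit{empirical content} of i.i.d.\ sQRE at $\vv$ is
\[E(\vv)\equiv\{(Q^F(v))_{v\in\vv}:F\text{ is a law}\}.\]
We write $E^+(\vv)$ for the subset generated by laws with a smooth, everywhere positive density, $\overline E(\vv)$ for the closure of $E(\vv)$, and $C(\vv)$ for the convex hull of $\overline E(\vv)$.
\end{definition}

Thus $E^+\subseteq E\subseteq\overline E\subseteq C$. The set $C(\vv)$ is compact. It contains the aggregate behavior of each population whose members have different laws, as in heterogeneous QRE \citep{RPC09}.

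Each design with vectors of length $K$ arises from games, for any number of agents and any action sets in which agent~1 has $K$ actions. Given $v$, pay agent~1 the amount $v_a$ for action $a$ whatever the others do, and give the others constant payoffs. In the unique i.i.d.\ sQRE agent~1 plays $Q^{F_1}(v)$ and the others randomize uniformly. We therefore state our results for designs. Let $\vv^{K,D}$ be the list of all vectors in $\{0,1,\dots,D\}^K$.

\subsection{Finite descriptions and algorithms}

A set is \textit{semialgebraic} if it is a finite union of sets each defined by finitely many polynomial equations and inequalities. Projections and closures of semialgebraic sets are semialgebraic \citep[Sec.~2.2]{BCR98}. At a given design, this class includes payoff monotonicity, cyclic monotonicity, and each test that asks whether a finite system of polynomial inequalities in the data and in auxiliary real unknowns has a solution. A set is \textit{decidable} if some algorithm determines, for each rational vector, whether it belongs to the set.

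A \textit{register machine} has finitely many states and finitely many registers, each holding a nonnegative integer. In each non-halting state it follows one instruction, which also names the next state. The instruction either adds one to a register, or branches on whether a register is zero and subtracts one if it is not. We use the following standard fact \citep[Chs.~11 and 14]{Minsky67}. There is a register machine whose \textit{halting set}
\[\Halt\equiv\{k:\text{the machine halts when started with $k$ in register 1 and 0 elsewhere}\}\]
is a complete recursively enumerable set. We fix such a machine. In particular $\Halt$ is undecidable, so both $\Halt$ and its complement are infinite.

\section{Results}\label{Sec:Results}

Independence has implications beyond monotonicity even with two actions.

\begin{example}\label{Ex:PD}
Consider $D$ prisoner's dilemmas. In the $e$-th one, cooperating costs an agent $e$ and gives $2e$ to her opponent. Let $q(e)$ be her frequency of defection. Under i.i.d.\ sQRE, $q(e)=\Pr(X'-X\leq e)$ for independent $X$ and $X'$ with law $F$.

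If her two shocks only need to be exchangeable, their difference can have any symmetric density. Then each sequence $1/2<q(1)\leq\dots\leq q(D)<1$ is generated by a payoff monotone sQRE model.

This is not so with i.i.d.\ shocks. \citet{AY95} prove that $\Pr(|X-X'|\leq2)\leq3\Pr(|X-X'|\leq1)$ for all i.i.d.\ real random variables. That is, $q(2)-1/2\leq3(q(1)-1/2)$. So the monotone frequencies $q(1)=0.55$ and $q(2)=0.70$ reject the theory. \qed
\end{example}

One might hope to list all restrictions of this kind. Our main result shows that for large enough $D$ no procedure can tell whether all of them are met.

\begin{theorem}[Undecidability of i.i.d.\ sQRE]\label{Thm:main}
For each $K\geq2$ there is $D$ with the following property. Let $\vv$ be a design with integer payoffs that contains $\vv^{K,D}$. There are $k_0$ and a map $k\mapsto p^k$, whose coordinates are quotients of polynomials with rational coefficients, such that for each integer $k\geq k_0$, $p^k$ is interior payoff monotone data for $\vv$ and
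\begin{enumerate}
\item if $k\notin\Halt$, then $p^k\in E(\vv)$;
\item if $k\in\Halt$, then the restriction of $p^k$ to $\vv^{K,D}$ is not in $C(\vv^{K,D})$, and hence $p^k\notin C(\vv)$.
\end{enumerate}
Consequently, no set that contains $E(\vv)$ and is contained in $C(\vv)$ is decidable.
\end{theorem}

\citet{VB19} exhibit an open ball, centered at a limit of payoff monotone behavior, that monotone sQRE misses. For i.i.d.\ shocks and the designs above, a ball is missed no matter which finitely described property takes the place of payoff monotonicity.

\begin{theorem}\label{Thm:paradox}
Let $\vv$ be as in Theorem~\ref{Thm:main} and let $\Phen$ be a semialgebraic set that contains $E^+(\vv)$. There are payoff monotone data $p\in\Phen$ and $\varepsilon>0$ such that $\{p':\|p'-p\|<\varepsilon\}\cap C(\vv)=\emptyset$. In particular, none of $E^+(\vv)$, $E(\vv)$, $\overline E(\vv)$, and $C(\vv)$ is semialgebraic.
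\end{theorem}

The assumption that payoffs are observed is not responsible for these results. Fix a family of \textit{menus}, i.e., subsets of $\{0,\dots,n\}$ with at least two elements. Let $T$ be the set of choice probabilities $(Q^F((u_j)_{j\in B}))_B$, where $B$ ranges over the menus, that are generated by some utility vector $u\in\R^{n+1}$ and some law $F$. Let $T^+$ be the subset generated by smooth positive densities, and $\overline T$ the closure of $T$.

\begin{theorem}\label{Thm:Thurstone}
There is $n_0$ such that for each $n\geq n_0$ and each family of menus that contains all pairs, neither $T$ nor $\overline T$ is decidable, and none of $T^+$, $T$, and $\overline T$ is semialgebraic.
\end{theorem}

This covers both binary choice and choice from all menus.

The theory can still be tested to any prescribed accuracy. Let $E_n(\vv)$ be the set of data generated when shocks are independent rolls of a fair die with real faces $z_1<\dots<z_n$. We require that no difference between two distinct faces equal a difference between two payoffs, and we break the remaining ties uniformly. Let $\bar K$ be the largest length of a vector in $\vv$.

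\begin{proposition}\label{Pro:dice}
For each design $\vv$, the closure of $E^+(\vv)$ is $\overline E(\vv)$. Moreover, $p\in\overline E(\vv)$ if and only if for each $n$ the distance from $p$ to $E_n(\vv)$ is at most $\bar K/n$. Each $E_n(\vv)$ is finite, and it can be computed when $\vv$ is rational.
\end{proposition}

Thus the rational data outside $\overline E(\vv)$ can be enumerated. For the designs in Theorem~\ref{Thm:main} they form a complete recursively enumerable set. Each of them fails one of the tests in Proposition~\ref{Pro:dice}, but no computable function of the data bounds the $n$ at which this happens.

\medskip
We now describe the proof of Theorem~\ref{Thm:main}. The idea is to write a computation of the machine along the real line as the density of the shock. There are two difficulties. First, finitely many choice frequencies must force an arbitrary law to contain this computation. Second, these frequencies must be written down without knowing how the computation unfolds.

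We begin by putting the machine in a convenient form. Split each branching instruction in two. The machine then has finitely many \textit{moves} $\tau$, each with an origin state, a destination state, an increment $\Delta_\tau\in\Z^r$, and a set $Z_\tau$ of registers. A move is \textit{available} at its origin with register contents $\mm$ if $m_j=0$ for each $j\in Z_\tau$ and $\mm+\Delta_\tau\geq0$. Exactly one move is available in a non-halting state, and none in a halting state. Without changing $\Halt$ we may assume the following.
\begin{itemize}
\item Each state has a \textit{phase} in $\Z/3\Z$ and each move raises the phase by one. (Make three copies of each state.)
\item A spare register, the \textit{clock}, is never tested and is incremented so that the coordinates of each $\Delta_\tau$ add up to one.
\item Another spare register, register $r$, is neither tested nor changed.
\end{itemize}
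Now add auxiliary moves, all with $Z_\tau=\emptyset$. The moves $\start$ and $\enter$ have no origin, have the initial state as destination, and add one to the clock. For each state $s$, the move $\stp_s$ has origin $s$ and no destination, and subtracts one from register $r$.

Give each move $\tau$, auxiliary or not, its own block of coordinates $(w_\tau,\alpha_\tau,\beta_\tau)\in\R\times\R^r\times\R^r$. Let $d$ be the total number of coordinates. For $x\in\R^d$ and a state $s$, let
\[\inn_s x\equiv\sum_{\tau\text{ with origin }s}(w_\tau,\alpha_\tau),\qquad \out_s x\equiv\frac12\sum_{\tau\text{ with destination }s}(w_\tau,\beta_\tau).\]
A vector $x\in\R^d_+$ is \textit{$k$-legal} if at most one of its blocks is nonzero and
\begin{equation}\label{Eq:legal}
\beta_\tau=\alpha_\tau+w_\tau\Delta_\tau,\qquad\alpha_{\tau j}=0\ \ (j\in Z_\tau),\qquad\alpha_{\start}=k\,w_{\start}\,\ee_1
\end{equation}
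for each $\tau$, where $\ee_j$ is the $j$-th unit vector. Let $P_k(x)$ be the sum of all products of two coordinates from different blocks, plus the sum of the squared errors in \eqref{Eq:legal}. This quadratic form is nonnegative on $\R^d_+$, where it vanishes exactly at the $k$-legal vectors.

\begin{lemma}\label{Lem:run}
Let $\Xcal$ be a set of $k$-legal vectors such that (i) $w_{\start}>0$ for some $x\in\Xcal$; and (ii) whenever $x\in\Xcal$ and the first coordinate of $\out_sx$ is positive, there is $x'\in\Xcal$ with $\inn_sx'=\out_sx$. Then $k\notin\Halt$.
\end{lemma}

Consider moves $\tau_0,\tau_1,\dots$ and contents with $\mm_{t+1}=\mm_t+\Delta_{\tau_t}$. Their \textit{word} of scale $\lambda>0$ is the sequence of \textit{letters} $x(t)\in\R^d$ that have $\lambda2^{-t}(1,\mm_t,\mm_{t+1})$ in the block of $\tau_t$ and zeros elsewhere. We use two kinds of words.
\begin{itemize}
\item For $k\notin\Halt$, the \textit{long word} for $k$ has $\mm_0=k\ee_1$. It consists of $\start$ followed by the infinite run of the machine.
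\item A \textit{short word} has $\mm_0=k'\ee_1+\rho\ee_r$ for some integers $k'\geq0$ and $\rho\geq1$. It consists of $\enter$, finitely many moves of the run of the machine, and the $\stp$ move of the state reached.
\end{itemize}
The letters of a short word are $k$-legal for every $k$. So short words can serve as padding. A run that begins with $\start$ can never use a $\stp$ move, because its register $r$ is empty.

We turn a summable sequence of letters $x=(x(t))_{t\in\Z}$ into a measure $\mu[x]$ on $\R$, linearly in $x$. First place masses on the integers.
\begin{itemize}
\item If $K=2$, let $g_i\equiv10^i$ and $M\equiv10^{d+1}$. Place mass $x_i(t)$ at each of $tM-g_i$ and $tM+g_i$.
\item If $K\geq3$, let $g_i\equiv d+i$ and $M\equiv5d$. Place mass $x_i(t)$ at $tM+g_i$, and place the sum of the coordinates $w_\tau$ of $x(t)$ at $tM$.
\end{itemize}
Then spread the mass at each integer $j$ uniformly over $[5j,5j+1]$.

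A \textit{$k$-text} is a sequence $x$ made of finitely many short words followed by a long word for $k$, with arbitrary scales, such that $\mu[x]$ is a probability measure. Consecutive words are separated by at least three zero letters, and all other letters are zero. In a $k$-text all letters are $k$-legal and
\begin{equation}\label{Eq:flow}
\inn_sx(t+1)=\out_sx(t)\quad\text{for each state $s$ and each $t\in\Z$}.
\end{equation}
The next two propositions address the two difficulties above.

\begin{proposition}\label{Pro:test}
For each $K\geq2$ there are $D$ and affine functions $\Phi_k$ (vector valued) and $\Sigma$ of the data for $\vv^{K,D}$, with coefficients polynomial in $k$, such that
\begin{enumerate}
\item the data generated by a $k$-text satisfy $\Phi_k(p)=0$ and $\Sigma(p)>0$;
\item if some $p\in C(\vv^{K,D})$ satisfies $\Phi_k(p)=0$ and $\Sigma(p)>0$, then $k\notin\Halt$.
\end{enumerate}
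\end{proposition}

\begin{proposition}\label{Pro:pad}
Let $K\geq2$ and let $\vv$ be a design with integer payoffs. There is a map $k\mapsto p^k$, whose coordinates are quotients of polynomials with rational coefficients, such that for each large enough $k\notin\Halt$, $p^k$ is interior, payoff monotone, and generated by a $k$-text.
\end{proposition}

The formula for $p^k$ also makes sense when $k\in\Halt$. The following observation shows that $p^k$ then still satisfies the conditions in Proposition~\ref{Pro:test}, so no law can generate it.

\begin{lemma}\label{Lem:eventual}
Let the coordinates of $p^k$ be rational functions of $k$, and let $S$ be semialgebraic. If $(k,p^k)\in S$ for infinitely many positive integers $k$, then $(k,p^k)\in S$ for all large enough $k$.
\end{lemma}

\section{Discussion}\label{Sec:Discussion}

The i.i.d.\ assumption is usually presented as a simple way to make sQRE falsifiable. Our results show that its exact implications admit no finite or algorithmic description. The inequalities of \citet{HHK08} and \citet{MPS19} hold for shocks with any invariant joint distribution. No finite collection of further polynomial inequalities can turn them into a test that exhausts the i.i.d.\ hypothesis. Nonparametric identification and testing of QRE, as in \citet{HWX24}, is a different question and is not in conflict with this.

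The contrast with neighboring theories of choice is sharp. On a finite set of alternatives, linear programming settles whether choice probabilities have a random utility representation \citep{Falmagne78}. It also settles whether binary choice probabilities are an increasing function of utility differences \citep{Scott64}. Theorem~\ref{Thm:Thurstone} shows that asking this function to be the distribution function of a difference of two i.i.d.\ shocks makes the problem undecidable. \citet{CES17} study when the testable implications of a theory can be enumerated. For the closure of i.i.d.\ sQRE they can be, and yet consistency with all of them cannot be decided.

Results of a similar form are known in other fields. They concern inequalities between graph densities \citep{HN11}, marginals of translation invariant distributions on the planar lattice \citep{WN17}, and quantum correlations of fixed size \citep{FMS21}. The last of these is the closest in form to Theorem~\ref{Thm:main}. We do not use these results, but several of our ingredients are borrowed. Forcing structure through the vanishing of a nonnegative average is standard in the study of graph densities. Simulating machines by piecewise linear maps is also standard \citep[e.g.,][]{KCG94}. The first step of Lemma~\ref{Lem:decode} in the Appendix is a discrete version of the concentration-compactness argument of \citet{Lions84}. The idea of thinking of shocks as dice appears in \citet{VB19}. What is new here is the encoding of a computation in a single one-dimensional law, the way choice frequencies enforce it, and the padding that makes these frequencies explicit.

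Three limits of our results should be stated. First, they need several payoff vectors to be evaluated with the same law. A single game is enough if it has many agents who share a law: assign one vector of $\vv^{K,D}$ to each agent. We do not settle the case of one game in which each agent has her own law, nor do we characterize the larger class of all payoff monotone sQRE models. Second, the densities that we construct vanish on some intervals. For everywhere positive densities we prove that the empirical content is not semialgebraic and that its closure is undecidable. We do not know whether $E^+(\vv)$ itself is undecidable. Third, our $D$ is very large, and Theorem~\ref{Thm:main} concerns exact consistency. Small designs may well have explicit solutions, and by Proposition~\ref{Pro:dice} consistency can be checked up to any tolerance fixed in advance.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lem:run}]
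Run the machine from the initial state with $k$ in register 1 and one in the clock. This run halts if and only if $k\in\Halt$. We show by induction that for each state $s$ and contents $\mm$ that it reaches, there are $x\in\Xcal$ and $w>0$ with $\out_sx=w(1,\mm)$, and that $s$ is not a halting state.

Initially such an $x$ exists by (i) and \eqref{Eq:legal}. Given such an $x$, let $x'$ be as in (ii). Its nonzero block belongs to a move $\tau$ with origin $s$, and $(w_\tau,\alpha_\tau)=w(1,\mm)$. By \eqref{Eq:legal} and $\beta_\tau\geq0$, this move is available at $\mm$. Since $m_r=0$, it is not $\stp_s$. Thus $s$ is not a halting state and $\tau$ is the move that the machine makes. If $s'$ is its destination, then $\out_{s'}x'=(w/2)(1,\mm+\Delta_\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:test} when $K\geq3$]
Let $D\equiv10M+4$. Given a law $F$ and $y\in\R$, define
\[\phi_n(y)\equiv F(y+5n+1)-F(y+5n-1),\qquad \gap(y)\equiv\sum_{n=0}^{2M}\big[F(y+5n+4)-F(y+5n+1)\big].\]
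Let $\xi(y)\equiv(\phi_{g_i}(y))_{i=1}^d$ and $\xi^+(y)\equiv(\phi_{M+g_i}(y))_{i=1}^d$. Let $\omega(x)$ be the first coordinate of $\sum_s\out_sx$. Define the nonnegative function
\[\Pi(y)\equiv\gap(y)^2+P_k(\xi(y))+\sum_s\|\inn_s\xi^+(y)-\out_s\xi(y)\|_2^2+\big(\phi_M(y)-\omega(\xi(y))\big)^2,\]
and let
\[\Phi_k\equiv\int\Pi(y)F(y)^{K-3}dF(y),\qquad\Sigma\equiv\int w_{\start}(\xi(y))^2F(y)^{K-3}dF(y).\]
Both are linear combinations, with coefficients that do not depend on $F$, of
\[\int F(y+e)F(y+e')F(y)^{K-3}dF(y)=Q_1^F(D,D-e,D-e',D,\dots,D)\]
for integers $0\leq e,e'\leq D$. So they define linear functions of the data.

\textit{Statement 1.} Let $F$ come from a $k$-text $x$. Almost every $y$ lies in $[5j,5j+1]$ for an integer $j$ with positive mass. Then $\gap(y)=0$, and $\phi_n(y)$ is the mass at $j+n$. There are two cases.

If $j=tM$, then $\xi(y)=x(t)$, $\xi^+(y)=x(t+1)$, and $\phi_M(y)=\omega(x(t))$. So $\Pi(y)=0$ by legality and \eqref{Eq:flow}.

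If $j=tM+g_i$, then $\xi(y)=\xi^+(y)=0$, because $2d<g_i+g_{i'}<M$ for each $i'$. Moreover $\phi_M(y)=x_i(t+1)=0$, because consecutive letters use different moves. Again $\Pi(y)=0$.

Thus $\Phi_k=0$. The $\start$ letter gives $\Sigma>0$.

\textit{Statement 2.} The data $p$ are a finite convex combination of points of $\overline E$, and $\Phi_k\geq0$ on $\overline E$. So one of these points has $\Phi_k=0$ and $\Sigma>0$. Hence there are laws $F_l$ with $\Phi_k(F_l)\to0$ and $\Sigma(F_l)\to2\eta>0$. We index by $l$ the objects defined from $F_l$.

Let $\epsilon_l\equiv\Phi_k(F_l)^{1/2}+1/l$ and $B_l\equiv\{y:\Pi_l(y)>\epsilon_l\}$. Under $F_l$, the variable $F_l(y)$ is uniform on $[0,1]$. So for each $\zeta\in(0,1)$ the probability of $B_l$ is at most $\zeta+\zeta^{3-K}\Phi_k(F_l)/\epsilon_l$. Hence this probability tends to zero.

Let $\Xcal$ be the set of limits of $\xi_l(y_l)$, taken along subsequences, with $y_l\notin B_l$. Its elements are $k$-legal. For large $l$ there is $y_l\notin B_l$ with $w_{\start}(\xi_l(y_l))^2\geq\eta$, for otherwise $\Sigma(F_l)$ could not tend to $2\eta$. So (i) of Lemma~\ref{Lem:run} holds.

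For (ii), let $\xi_l(y_l)\to x$ with $y_l\notin B_l$, and suppose that $\out_sx$ has a positive first coordinate. Then $\phi_{l,M}(y_l)\to\omega(x)>0$. So for large $l$ there is $y'_l\notin B_l$ with $|y'_l-y_l-5M|\leq1$. The intervals whose probabilities are $\phi_{l,g_i}(y_l')$ and $\phi_{l,M+g_i}(y_l)$ have length two, and their centers are at most one apart. The part of each that is outside the other lies in intervals counted by $\gap_l(y_l)$ or $\gap_l(y_l')$. Hence
\[\|\xi_l(y'_l)-\xi_l^+(y_l)\|\leq\gap_l(y_l)+\gap_l(y'_l)\to0.\]
Since $\Pi_l(y_l)\to0$, any limit point $x'$ of $\xi_l(y'_l)$ satisfies $\inn_sx'=\out_sx$, and $x'\in\Xcal$. By Lemma~\ref{Lem:run}, $k\notin\Halt$.
\end{proof}

With two actions the data only reveal the distribution of a difference of two shocks, so a different argument is needed. Let $K=2$ and $D\equiv20M+4$. Given data $p$ for $\vv^{2,D}$, let $q(e)\equiv p_1((e,0))$ for $0\leq e\leq D$, and $q(-1)\equiv1-q(1)$. Let
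\[c_n\equiv q(5n+1)-q(5n-1)\quad(0\leq n\leq4M),\qquad\Dcal\equiv\{\pm g_i\pm g_j:1\leq i,j\leq d\}.\]
Consider the affine conditions
\begin{itemize}
\item[(A)] $q(5n+4)=q(5n+1)$ for $0\leq n\leq4M$;
\item[(B)] $c_n=0$ for each $n\leq4M$ that is not in $M\Z+\Dcal$;
\item[(C)] $c_0=2\sum_ic_{2g_i}$.
\end{itemize}
For $h=0,1,2$, define symmetric matrices by $S^h_{ij}\equiv c_{hM+g_i+g_j}$ if $i\neq j$, and $S^h_{ii}\equiv2c_{hM+2g_i}$. We repeatedly use the following fact, which follows by looking at the first nonzero coordinate of $\zeta$.
\begin{itemize}
\item[(U)] If $\zeta\in\Z^d$, $\|\zeta\|_1\leq9$, and $M$ divides $\sum_i\zeta_ig_i$, then $\zeta=0$.
\end{itemize}

\begin{lemma}\label{Lem:decode}
Suppose that $p\in C(\vv^{2,D})$ satisfies (A), (B), and (C). Then there are a countable disjoint union $L$ of copies of $\Z$ and a square summable $x:L\to\R^d_+$ such that
\begin{equation}\label{Eq:rep}
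S^h=\sum_{z\in L}\big[x(z)x(z+h)^\top+x(z+h)x(z)^\top\big],\qquad h=0,1,2.
\end{equation}
\end{lemma}

\begin{proof}
For a function $f$ on a disjoint union of copies of $\Z$, let $\gamma_e(f)\equiv\sum_jf(j)f(j+e)$. In the first two steps we assume that $p\in\overline E(\vv^{2,D})$ and use only (A).

\textit{Step 1: passing to the limit.} Let $F_l$ be laws whose data converge to $p$, and let $f_l(j)\equiv F_l(j+1)-F_l(j)$. For independent $X,X'$ with law $F_l$, we have $\gamma_e(f_l)=\Pr(\lfloor X'\rfloor-\lfloor X\rfloor=e)$. This event implies $|X'-X-e|<1$. Moreover, $\gamma_{5n-1}(f_l)+\gamma_{5n}(f_l)+\gamma_{5n+1}(f_l)$ lies between $\Pr(|X'-X-5n|\leq1)$ and $\Pr(|X'-X-5n|<2)$. So by (A), the following equalities hold in the limit as $l\to\infty$:
\begin{equation}\label{Eq:gamma}
\begin{array}{ll}
\gamma_e=0&\text{if }0<e\leq20M+3\text{ and }e\text{ is }\pm2\text{ modulo }5,\\
\gamma_{5n-1}+\gamma_{5n}+\gamma_{5n+1}=c_n&\text{if }0\leq n\leq4M.
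\end{array}
\end{equation}

List distinct integers $j_{l,1},j_{l,2},\dots$ that cover the support of $f_l$, in order of non-increasing mass. Then $f_l(j_{l,a})\leq1/a$. Pass to a subsequence along which each $f_l(j_{l,a})$ converges, and each difference $j_{l,a}-j_{l,b}$ either is eventually constant or tends to $\pm\infty$. Call $a$ and $b$ equivalent in the first case. Place each equivalence class in its own copy of $\Z$, respecting these constant differences. Let $f$ give mass $\lim_lf_l(j_{l,a})$ to the position of $a$. Its total mass is at most one.

The terms of $\gamma_e$ that involve an index greater than $R$ add up to at most $2/R$, both for $f_l$ and for $f$. The remaining terms converge. So $\gamma_e(f_l)\to\gamma_e(f)$ for each $e$, and $f$ satisfies \eqref{Eq:gamma} exactly.

\textit{Step 2: merging clusters.} In each copy of $\Z$, give integer labels to the support of $f$, increasing weakly from left to right. Consecutive support points at distance $e$ get labels that differ by the integer nearest to $e/5$. We claim that for support points $j\leq j'$ and $0\leq n\leq4M$, the labels differ by $n$ if and only if $|j'-j-5n|\leq1$.

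To see this, move right from $j$ through the support. Call \textit{error} the distance from $j$ minus five times the difference of labels. While the distance is at most $20M+3$, by \eqref{Eq:gamma} each step changes the error by at most one, and the error cannot be $\pm2$. So it stays in $\{-1,0,1\}$. At the first point beyond this distance the error is at most $3$, so the labels differ by more than $4M$ from there on. This proves the claim.

Let $\delta(j)$ be the total mass with label $j$, copy by copy. By the claim and \eqref{Eq:gamma},
\begin{equation}\label{Eq:delta}
\gamma_n(\delta)=c_n\quad\text{for }0\leq n\leq4M.
\end{equation}

A general $p\in C(\vv^{2,D})$ is a finite convex combination of points of $\overline E$. Since $q$ is non-decreasing at each of them, each of them satisfies (A). Multiply the function $\delta$ of each point by the square root of its weight, and take the disjoint union. This gives a square summable $\delta\geq0$ that satisfies \eqref{Eq:delta} for $p$.

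\textit{Step 3: reading the letters.} By (B), two support points of $\delta$ in the same copy and at distance at most $4M$ differ by an element of $M\Z+\Dcal$. Call two support points \textit{twins of type $i$} if their distance is $2g_i$. A point has at most one twin. Indeed, two twins of the same point would differ by a nonzero number of the form $\pm2g_i\pm2g_j$, and by (U) such a number is not in $M\Z+\Dcal$. Hence
\[c_0-2\sum_ic_{2g_i}=\sum_{\text{twins }\{j,j'\}}(\delta(j)-\delta(j'))^2+\sum_{j\text{ without a twin}}\delta(j)^2.\]
By (C), each support point has a twin, with the same mass. Let $y_i(z)$ be this common mass if $z-g_i$ and $z+g_i$ are twins, and zero otherwise.

Suppose that $y_i(z)>0$, $y_j(z')>0$, and $|z'-z|\leq3M$. The four numbers $z'-z\pm g_i\pm g_j$ are then in $M\Z+\Dcal$. So $z'-z$ is congruent modulo $M$ to $\sum_a\zeta_ag_a$ for some $\zeta\in\Z^d$ with $\|\zeta\|_1\leq4$. Choose signs so that $\|\zeta\pm\ee_i\pm\ee_j\|_1=\|\zeta\|_1+2$. By (U), this vector equals the coefficient vector of an element of $\Dcal$, which has norm at most $2$. Thus $\zeta=0$, that is, $M$ divides $z'-z$.

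Now take two support points at distance $hM+g_i+g_j$ with $h\leq2$. The centers of their twin pairs are at most $3M$ apart, and so differ by a multiple of $M$. By (U), the points are $z-g_i$ and $z+hM+g_j$ with types $i$ and $j$, or the same with $i$ and $j$ exchanged. Therefore
\[S^h_{ij}=\sum_z\big[y_i(z)y_j(z+hM)+y_j(z)y_i(z+hM)\big].\]
Splitting each copy of $\Z$ into its residue classes modulo $M$ gives \eqref{Eq:rep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:test} when $K=2$]
Whenever \eqref{Eq:rep} holds, each of the following sums is a fixed linear function of $S^0,S^1,S^2$. Here $\mathbf 1$ is the vector of ones.
\begin{align*}
\Phi^{(1)}&\equiv\sum_zP_k(x(z)),\qquad\qquad\Sigma\equiv\sum_zw_{\start}(x(z))^2,\\
\Phi^{(2)}&\equiv\sum_{s,z}\big[(\mathbf 1\cdot\inn_sx(z))(\mathbf 1\cdot\inn_sx(z+2))+(\mathbf 1\cdot\out_sx(z))(\mathbf 1\cdot\out_sx(z+2))\big],\\
\Phi^{(3)}&\equiv\sum_{s,z}\big[\|\inn_sx(z)\|_2^2+\|\out_sx(z)\|_2^2-2\out_sx(z)\cdot(\inn_sx(z+1)+\inn_sx(z-1))\big].
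\end{align*}
We use these linear functions of $S^0,S^1,S^2$ to define $\Phi^{(1)},\Phi^{(2)},\Phi^{(3)},\Sigma$ for all data. Let $\Phi_k=0$ be the system formed by (A), (B), (C), and $\Phi^{(1)}=\Phi^{(2)}=\Phi^{(3)}=0$.

\textit{Statement 1.} For a $k$-text $x$, (A) holds and $c_n=\gamma_n(\delta)$, where $\delta$ is the sequence of masses placed on the integers. So (B) holds. By (U), so do (C) and \eqref{Eq:rep}, with $L=\Z$ and the text itself as $x$. Legality gives $\Phi^{(1)}=0$. States two steps apart in a word have different phases, and different words are separated by three zero letters. So $\Phi^{(2)}=0$. This and \eqref{Eq:flow} give $\out_sx(t)\cdot\inn_sx(t-1)=0$. Hence $\Phi^{(3)}=\sum_{s,t}\|\inn_sx(t+1)-\out_sx(t)\|_2^2=0$. Clearly $\Sigma>0$.

\textit{Statement 2.} Let $x$ be given by Lemma~\ref{Lem:decode}, and let $\Xcal$ be its set of values. Since $\Phi^{(1)}=0$, they are all $k$-legal. Since $\Sigma>0$, (i) of Lemma~\ref{Lem:run} holds.

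Fix $s$. Say that $(z,z')$ is \textit{matched} if $z'=z\pm1$, $\out_sx(z)\neq0$, and $\inn_sx(z')\neq0$. Since $\Phi^{(2)}=0$, each point of $L$ is the first member of at most one matched pair and the second member of at most one. So the part of $\Phi^{(3)}$ that corresponds to $s$ equals
\[\sum_{(z,z')\text{ matched}}\|\out_sx(z)-\inn_sx(z')\|_2^2+\sum_{z\text{ not a first member}}\|\out_sx(z)\|_2^2+\sum_{z'\text{ not a second member}}\|\inn_sx(z')\|_2^2.\]
Since $\Phi^{(3)}=0$, all these terms vanish. This gives (ii) of Lemma~\ref{Lem:run}. Thus $k\notin\Halt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:pad}]
Let $R$ be the largest difference between two payoffs of a vector in $\vv$. For a summable sequence of letters $x$, possibly with negative entries, let $G_x(y)\equiv\mu[x]((-\infty,y])$ and $|x|\equiv\mu[x](\R)$. For $\theta\in\R$, let $\psi(x,\theta)$ be the vector that has, for each $v\in\vv$, of length $\kappa$ say, and each action $a$, the coordinate
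\[\int\Big[\prod_{b\neq a}\big(\theta+G_x(y+v_a-v_b)\big)-\big(\theta+G_x(y)\big)^{\kappa-1}\Big]dG_x(y).\]
It has three properties.
\begin{itemize}
\item[(a)] It is continuous in $x$ for the $\ell^1$ norm, and $\psi(0,\theta)=0$. On sequences with a given finite support it is a polynomial, with rational coefficients, in $\theta$ and the entries of $x$. This is because $G_x$ is piecewise linear with integer breakpoints and the payoffs are integers.
\item[(b)] If $x\geq0$, $\theta\geq0$, and $\theta+|x|\leq1$, then $\|\psi(x,\theta)\|\leq\bar K|x|^2$. Indeed, all factors lie in $[\theta,\theta+|x|]\subseteq[0,1]$.
\item[(c)] Suppose that a text consists of words $x^1,x^2,\dots$, from left to right, whose measures have supports more than $R$ apart. Then it generates the data $\bar p+\sum_j\psi(x^j,\theta_j)$, where $\theta_j\equiv\sum_{i<j}|x^i|$ and $\bar p$ is the list of uniform distributions. This follows from \eqref{Eq:Q} and $\int F^{\kappa-1}dF=1/\kappa$.
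\end{itemize}
All texts below are spaced as in (c). We say that $x^j$ \textit{occupies} $[\theta_j,\theta_j+|x^j|]$.

Let $V$ be the linear span of the vectors $\psi(\lambda x,\theta)$, where $x$ is a short word of scale one and $\lambda,\theta\in\R$. Let $J\equiv\dim V$. We show that short words can offset any small vector in $V$, and that the long word contributes a known vector plus a small vector in $V$.

\textit{Step 1: adjustable short words.} Fix disjoint open intervals $I_1,\dots,I_J$ in $(0,1/2)$. For each $j$, consider the derivatives $\partial_\lambda\psi(\lambda x,\theta)$, where $x$ is a short word of scale one, $\lambda>0$ and $\theta$ are rational, and $[\theta,\theta+\lambda|x|]\subset I_j$. They belong to $V$, and they span it. Indeed, suppose that a linear functional vanishes on all of them. By (a), for each $x$ it vanishes on $\partial_\lambda\psi(\lambda x,\theta)$ for all $(\lambda,\theta)$. Integrating from $\lambda=0$ shows that it vanishes on $V$.

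So we can choose one such triple $(x^j,\lambda_j^*,\theta_j)$ for each $j$ so that the $J$ derivatives form a basis of $V$. Define
\[\Lambda(\lambda)\equiv\sum_{j=1}^J\psi(\lambda_jx^j,\theta_j).\]
The vector $\Lambda(\lambda^*)$ is rational. By the inverse function theorem there is $\eta>0$ such that $\Lambda$ has a continuous local inverse on the closed ball $\mathcal B\subset V$ with center $\Lambda(\lambda^*)$ and radius $2\eta$. We take $\eta$ so small that each value $\lambda$ of this inverse satisfies $\lambda_j>0$ and $[\theta_j,\theta_j+\lambda_j|x^j|]\subset I_j$.

\textit{Step 2: the long word.} Fix a rational $\epsilon\in(0,1/2)$ with $\bar K\epsilon^2\leq\eta$, and let $k\notin\Halt$. Because of the clock, the entries of the $t$-th letter of the long word of scale one add up to $2^{-t}(2k+2t+2)$. So this word has mass $\ell(k)\equiv8k+16$ if $K=2$, and $\ell(k)\equiv4k+10$ if $K\geq3$. Let $\hat x^k$ be the long word of scale $\epsilon/\ell(k)$, which has mass $\epsilon$. Let $\tilde x^k$ be the same word with $\enter$ in place of $\start$. Write
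\[\psi(\hat x^k,1-\epsilon)=\chi(k)+\psi(\tilde x^k,1-\epsilon).\]

We claim that $\psi(\tilde x^k,1-\epsilon)\in V$. Let $x^{t,\rho}$ be the word of scale $\epsilon/\ell(k)$ that has $\mm_0=k\ee_1+\rho\ee_r$ and consists of $\enter$, $t$ moves of the run, and $\stp$. Its entries are affine in $\rho$. So $\psi(x^{t,\rho},1-\epsilon)$ is a polynomial in $\rho$. It belongs to $V$ for each integer $\rho\geq1$, and hence also for $\rho=0$. As $t\to\infty$, $x^{t,0}\to\tilde x^k$ in $\ell^1$. The claim follows from (a), because $V$ is closed.

Next, $\mu[\hat x^k]$ and $\mu[\tilde x^k]$ differ only inside $[-5M,5M]$, and they have the same mass there. So the integrals that define $\psi(\hat x^k,1-\epsilon)$ and $\psi(\tilde x^k,1-\epsilon)$ agree over $y>5M+R$. Over the remaining $y$ they depend only on the first $t_0$ letters, where $t_0$ does not depend on $k$. For $k>t_0$, register 1 stays positive during the first $t_0$ moves. So these moves are the same for all such $k$, and the contents are affine in $k$. By (a), on $\{k>t_0:k\notin\Halt\}$ the coordinates of $\chi(k)$ are given by quotients of polynomials with rational coefficients. We use these formulas to define $\chi(k)$ for all $k$, and we let
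\[p^k\equiv\bar p+\Lambda(\lambda^*)+\chi(k).\]

\textit{Step 3: assembling the text.} Let $k>t_0$ and $k\notin\Halt$. Fix an integer $\nu\geq\bar K/\eta$ and a short word $x^0$. Given $\lambda\in\Lambda^{-1}(\mathcal B)$, where $\Lambda^{-1}$ is the local inverse, form a $k$-text as follows. The word $\lambda_jx^j$ occupies $[\theta_j,\theta_j+\lambda_j|x^j|]$, and $\hat x^k$ occupies $[1-\epsilon,1]$. Divide each of the $J+1$ remaining intervals of $[0,1]$ into $\nu$ equal parts, and let a rescaled copy of $x^0$ occupy each part.

Let $\pi(\lambda)$ be the sum of the terms $\psi$ of these copies. It belongs to $V$, it is continuous in $\lambda$, and by (b) its norm is at most $\bar K/\nu\leq\eta$. Also $\|\psi(\tilde x^k,1-\epsilon)\|\leq\eta$ by (b). Therefore the continuous map
\[z\mapsto\Lambda(\lambda^*)-\psi(\tilde x^k,1-\epsilon)-\pi(\Lambda^{-1}(z))\]
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $z$. For $\lambda=\Lambda^{-1}(z)$, by (c) the text generates
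\[\bar p+\Lambda(\lambda)+\pi(\lambda)+\psi(\tilde x^k,1-\epsilon)+\chi(k)=p^k.\]

\textit{Step 4: monotonicity.} Action $a$ is chosen when $X_a$ falls in the long word and all other shocks fall in the first short word. So $p^k$ is interior. Actions with equal payoffs have equal probabilities by symmetry. Let $v_a>v_b$, and let $X^*$ be $X$ with coordinates $a$ and $b$ exchanged. If $b$ is chosen at $X^*$, then $a$ is chosen at $X$. With positive probability, $X_a$ and $X_b$ fall in the same unit interval of the long word and all other shocks fall in the first short word. In this event $a$ is chosen at both $X$ and $X^*$, because $v_a-v_b\geq1$. Hence $p^k_a(v)>p^k_b(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:eventual}]
Evaluated at $(k,p^k)$, each polynomial in a description of $S$ is a rational function of $k$. Such a function is identically zero or has a constant nonzero sign for large $k$. So whether $(k,p^k)$ belongs to $S$ does not depend on $k$, for large $k$.
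\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $D$, $\Phi_k$, and $\Sigma$ from Proposition~\ref{Pro:test}, and $p^k$ from Proposition~\ref{Pro:pad}. Statement 1 holds for large $k$, because the measure of a text has a density.

Consider the condition on $(k,p)$ that $p$ be interior payoff monotone data whose restriction to $\vv^{K,D}$ satisfies $\Phi_k=0$ and $\Sigma>0$. It is semialgebraic. By the two propositions it holds at $(k,p^k)$ for each large $k\notin\Halt$, and there are infinitely many of these. By Lemma~\ref{Lem:eventual} it holds for all large $k$. Statement 2 now follows from statement 2 of Proposition~\ref{Pro:test}.

Finally, $k\mapsto p^k$ is computable, since it is given by finitely many fixed rational coefficients. An algorithm for a set between $E(\vv)$ and $C(\vv)$ would thus decide $\Halt$ for $k\geq k_0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:dice}]
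Given all shocks but one, the event that action $a$ is chosen is a half-line in the remaining shock. Changing the law of one shock at a time, we obtain for any two laws
\begin{equation}\label{Eq:Lip}
\|Q^F(v)-Q^{F'}(v)\|\leq\bar K\sup_y|F(y)-F'(y)|.
\end{equation}
Each law is the uniform limit of its convolutions with normal laws of vanishing variance. This proves the first statement.

Spreading each face of a die uniformly over a short enough interval, of the same length for all faces, does not change the data. So $E_n(\vv)\subseteq E(\vv)$. Given a law $F$, choose faces $z_j$ in the nonempty open intervals $\{y:(j-1)/n<F(y)<j/n\}$, avoiding the finitely many forbidden differences. Spread each face within its interval. The resulting law is within $1/n$ of $F$. By \eqref{Eq:Lip}, each point of $\overline E(\vv)$ is within $\bar K/n$ of $E_n(\vv)$. This proves the second statement.

The data of a die are determined by the signs of the numbers $z_j-z_{j'}-(v_a-v_b)$. There are finitely many sign patterns, and for rational $\vv$ linear programming determines which of them occur.
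\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:paradox}]
Data in $E^+(\vv)$ are payoff monotone \citep{GHP05}. So we may replace $\Phen$ by its intersection with the semialgebraic set of payoff monotone data. The closure of $\Phen$ is semialgebraic, and by Proposition~\ref{Pro:dice} it contains $E(\vv)$. So it contains $p^k$ for each $k\geq k_0$ outside $\Halt$. By Lemma~\ref{Lem:eventual} it contains $p^k$ for all large $k$, and in particular for some $k\geq k_0$ in $\Halt$. This $p^k$ is outside the compact set $C(\vv)$. Any $p\in\Phen$ close enough to it is as required. For the last statement, take $\Phen$ to be the set in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Thurstone}]
Take $D$ from Theorem~\ref{Thm:main} with $K=2$, and let $n_0\equiv D!$ and $n\geq n_0$. Let $\vv$ consist of $\vv^{2,D}$ and, for each menu $B$, the vector $(j)_{j\in B}$. Let $p^k$ be given by Theorem~\ref{Thm:main}, and let $\hat p^k$ be its part that corresponds to the menus. If $k\geq k_0$ and $k\notin\Halt$, then $\hat p^k\in T$, with utilities $u_j=j$.

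Let $q(e)\equiv p^k_1((e,0))$. For data in $E(\vv)$, each binary choice with payoff difference $e\in\{0,\dots,D\}$ gives the first of the two actions the same probability as at $(e,0)$, and this probability is $1/2$ for $e=0$. By Lemma~\ref{Lem:eventual}, these linear identities hold at $p^k$ for all large $k$. In particular, $\hat p^k$ chooses $j+e$ from $\{j,j+e\}$ with probability $q(e)$ for $1\leq e\leq D$.

Suppose that $k$ is large and $\hat p^k\in\overline T$. Let $(u^l,F_l)$ generate choice probabilities that converge to $\hat p^k$. Let $H_l(y)\equiv Q_1^{F_l}((y,0))$, which is non-decreasing in $y$, and let $s_l\equiv(u^l_{n_0}-u^l_0)/n_0$. For $1\leq e\leq D$, the number $es_l$ is the average of the differences $u^l_{(j+1)e}-u^l_{je}$ over $0\leq j<n_0/e$. At each of these differences the value of $H_l$ tends to $q(e)$. By monotonicity, $H_l(es_l)\to q(e)$.

Since $q(1)>1/2=H_l(0)$, we have $s_l>0$ for large $l$. So $y\mapsto F_l(s_ly)$ is a law, and the data that these laws generate for $\vv^{2,D}$ converge to the restriction of $p^k$. By Theorem~\ref{Thm:main}, $k\notin\Halt$.

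Thus, for large $k$, each of the statements $\hat p^k\in T$ and $\hat p^k\in\overline T$ is equivalent to $k\notin\Halt$. So neither set is decidable. By Lemma~\ref{Lem:eventual}, $\overline T$ is not semialgebraic. By \eqref{Eq:Lip}, $\overline T$ is the closure of $T^+$ as well as of $T$, so these sets are not semialgebraic either.
\end{proof}

\end{document}
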